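\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\mi}{\mathfrak{m}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acrys}{A_{\mathrm{crys}}}
\newcommand{\Bcrys}{B_{\mathrm{crys}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ov}{\overline}

\title{On the Coherence of Fontaine's Period Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

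\begin{document}

\begin{abstract}
Let $V$ be a perfect valuation ring of rank one with maximal ideal $\mi$. The ring $\Ainf=W(V)$ is rarely coherent. We prove that it is always almost coherent with respect to $W(\mi)$, and that $\Ainf[1/f]$ is coherent if and only if $f\in W(\mi)$ or $\Ainf$ is itself coherent. The case $f=p$ answers a question of Kedlaya. The same method shows that $W(\mi)\otimes W(\mi)\to W(\mi)$ is an isomorphism, which answers a second question of his. We also prove that $\Acrys$, $\Bcrys^+$ and Breuil's ring $S$ are never coherent.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a perfect valuation ring of characteristic $p$, with maximal ideal $\mi\neq0$ and fraction field $K$. Its ring of Witt vectors $\Ainf:=W(V)$ is the ring from which the period rings of $p$-adic Hodge theory are built. It is not Noetherian, and the usual substitute for that property is coherence. A ring is \textbf{coherent} if every map between finite free modules has a finitely generated kernel. This is the condition which makes the cohomology of every perfect complex finitely presented.

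Bhatt, Morrow and Scholze showed that the truncations $\Ainf/p^n$ are coherent \cite[Proposition 3.24]{BMS}. For $\Ainf$ itself one has the following.

\begin{theorem}[Theorem 1.2 \cite{K}, \cite{W}]\label{known}
Suppose that $V$ is complete of rank one. Then $\Ainf$ is coherent if and only if $K$ is spherically complete with value group $\mathbb R$.
\end{theorem}

Kedlaya proved that the condition on the value group is necessary, and Wang recently treated the value group $\mathbb R$. The parallel problem for $V[[t]]$ goes back to J\o ndrup and Small \cite{JS} and to Anderson and Watkins \cite{AW}. Its solution was completed in \cite{W} and \cite{AJW}.

Theorem \ref{known} excludes the main example, the tilt of $\mathbb C_p$. It also leaves open whether coherence is recovered in the rings one constructs from $\Ainf$. Kedlaya asked this for $\Ainf[1/p]$ \cite[Remark 1.3]{K}. With a view towards almost ring theory, he further asked whether the multiplication map $W(\mi)\otimes_{\Ainf}W(\mi)\to W(\mi)$ is an isomorphism \cite[Remark 1.4]{K}. To our knowledge both questions have remained open, and we answer them here. Our first result says that the failure of coherence is always annihilated by $W(\mi)$, in a uniform way.

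\begin{thmab}\label{thmA}
Suppose that $V$ has rank one, and let $N$ be the kernel of a map $\Ainf^n\to\Ainf^m$. Then for every $f\in W(\mi)$, multiplication by $f$ on $N$ factors through $\Ainf^{2n}$. Moreover, $\Ainf$ is almost coherent with respect to $W(\mi)$ (see Definition \ref{almostcoh}).
\end{thmab}

No hypothesis is made on the value group, or on completeness. Together with a criterion which bounds $p$-power torsion, this determines all of the coherent principal localizations of $\Ainf$.

\begin{thmab}\label{thmB}
Suppose that $V$ has rank one, and let $f\in\Ainf$.
\begin{enumerate}
\item If $f\in W(\mi)$, then $\Ainf[1/f]$ is coherent, and its finitely presented modules have projective dimension at most $2$.
\item If $f\notin W(\mi)$, then $\Ainf[1/f]$ is coherent if and only if $\Ainf$ is.
\end{enumerate}
\end{thmab}

By Theorem \ref{known}, if $V$ is complete then $\Ainf[1/p]$ is coherent exactly when $K$ is spherically complete with value group $\mathbb R$. In particular it is not coherent for the tilt of $\mathbb C_p$. On the other hand, for $0\neq\varpi\in\mi$ the rings $\Ainf[1/[\varpi]]$ and $B^b=\Ainf[1/p[\varpi]]$ are always coherent. So is the ring $\Ainf[1/\mu]$, with $\mu=[\epsilon]-1$, over which the \'etale comparison of \cite{BMS} takes place.

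Both theorems hold equally for power series over a non-discrete valuation ring of rank one. Thus the ring of bounded analytic functions on the non-archimedean open unit disc is coherent. Finitely generated ideals of this ring were studied by van der Put \cite{P}, and coherence of its complex analogue $H^\infty$ is a theorem of McVoy and Rubel \cite{MR}.

Our answer to Kedlaya's second question holds in every rank.

\begin{thmab}\label{thmC}
Every element of $W(\mi)$ is a sum of two products of elements of $W(\mi)$. Multiplication induces isomorphisms
\[
W(\mi)\otimes^{L}_{\Ainf}W(\mi)\cong W(\mi)\otimes_{\Ainf}W(\mi)\cong W(\mi).
\]
\end{thmab}

An example of Scholze \cite[Example 1.5]{K} shows that one product is not enough in general.

Finally, we turn to the crystalline period rings. Li and Liu proved that the truncations $S/p^n$ of Breuil's ring are coherent, and used this in their study of crystalline cohomology \cite[Lemma 7.15]{LL}. This property does not pass to the limit, and here no choice of field helps.

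\begin{thmab}\label{thmD}
The rings $\Acrys$ and $\Bcrys^+$ of a perfectoid field of characteristic $0$ are not coherent. Neither are Breuil's ring $S$ and the ring $S[1/p]$.
\end{thmab}

The main tool behind Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} is a form of Nakayama's lemma, Theorem \ref{lifting}. Modulo $p$, a kernel $N$ is approximated arbitrarily well by free submodules of bounded rank. No single approximation suffices, since its error accumulates as one lifts through the powers of $p$. We instead join infinitely many approximations by a three-term recursion, as in a continued fraction. Up to powers of $p$, all of them can then be recovered from the first two terms.

\section{Preliminaries}

\subsection{Elementary definitions}

All rings are commutative, and complete modules are understood to be separated. We use the following facts from \cite[Chapter 2]{G}. Coherence of a ring passes to localizations, to quotients by finitely generated ideals, and to finite free algebras. An extension of coherent modules is coherent. In a coherent module, the intersection of two finitely generated submodules is finitely generated.

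\begin{definition}
A \textbf{complete pair} $(A,\pi)$ is a ring $A$ with a nonzerodivisor $\pi$ such that $A$ is $\pi$-adically complete. For an $A$-module $N$ we write $\ov N:=N/\pi N$. We call $N$ \textbf{admissible} if it is $\pi$-torsion free and $\pi$-adically complete.
\end{definition}

Let $N$ be admissible. A map $X\to N$ with image in $\pi^jN$ is $\pi^j$ times another map, so congruences between maps into $N$ are unambiguous. By successive approximation, $N$ is finitely generated whenever $\ov N$ is.

\begin{lemma}\label{kernel}
Let $(A,\pi)$ be a complete pair, and let $N$ be the kernel of a map from $A^n$ to an admissible module. Then $N\cap\pi^jA^n=\pi^jN$ for all $j$, and $N$ is admissible. In particular, $\ov N\subseteq\ov A^n$.
\end{lemma}

\begin{proof}
The equality holds because the target is $\pi$-torsion free. It shows that the $\pi$-adic topology of $N$ is induced from $A^n$. The target is separated, so $N$ is closed in $A^n$, and therefore complete.
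\end{proof}

\begin{lemma}\label{truncation}
Let $(A,\pi)$ be a complete pair. If $\ov A$ is coherent, then so is $A/\pi^j$ for all $j\geq1$.
\end{lemma}

\begin{proof}
A finitely presented $\ov A$-module is finitely presented over $A/\pi^j$. Hence $\ov A$ is a coherent $A/\pi^j$-module. The ring $A/\pi^j$ is an iterated extension of $j$ copies of this module.
\end{proof}

\begin{definition}\label{almostcoh}
A ring $A$ is \textbf{almost coherent} with respect to an ideal $I$ if the following holds. For all finitely generated ideals $\mathfrak a\subseteq A$ and $I_0\subseteq I$, there is a surjection from a finitely presented module onto $\mathfrak a$ whose kernel is killed by $I_0$.
\end{definition}

See \cite{GR} and \cite{Z} for the general theory of almost finiteness conditions.

\subsection{Valuation rings and gauges}

From now on, $V$ is any valuation ring whose maximal ideal satisfies $\mi=\mi^2\neq0$. This includes the rings of the introduction, and all non-discrete valuation rings of rank one. For each $k\geq1$, any element of $\mi$ is a product of $k$ elements of $\mi$, and one of these factors divides the others. Consequently,
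\begin{equation}\label{roots}
\text{each finite subset of $\mi$ lies in $b^kV$ for some $0\neq b\in\mi$.}
\end{equation}

\begin{definition}
A \textbf{complete pair over $V$} is a complete pair $(A,\pi)$ with a multiplicative map $[\cdot]:V\to A$. An $\ov A$-module $M$ is \textbf{almost projective of size $r$} if, for every $0\neq c\in\mi$, multiplication by $[c]$ on $M$ factors through $\ov A^r$.

A \textbf{gauge} is a sequence $d=(d_n)_{n\geq0}$ of nonzero elements of $\mi$ such that $d_n\in d_{n+1}\mi$ for all $n$. Its ideal is
\[
I_d:=\Big\{\sum_{n\geq0}\pi^n[d_n]x_n \;\Big|\; x_n\in A\Big\}.
\]
\end{definition}

\begin{definition}
The \textbf{standard pairs} over $V$ are $(V[[t]],t)$ with the inclusion of constants and, when $V$ is perfect of characteristic $p$, $(W(V),p)$ with the Teichm\"uller map. For a standard pair we write $I$ for $\mi[[t]]$ or $W(\mi)$, respectively.
\end{definition}

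Let $(A,\pi)$ be standard. Then $A$ is a local domain with $\ov A=V$. Each element of $A$ has a unique expansion $\sum\pi^n[a_n]$, and it lies in $I$ exactly when all $a_n$ lie in $\mi$. The quotient $A/I$ is a complete discrete valuation ring with uniformizer $\pi$. In particular $I$ is closed, and it contains every $I_d$.

\begin{lemma}\label{gauge}
Let $(A,\pi)$ be a standard pair.
\begin{enumerate}
\item Every finite subset of $I$ lies in $I_d$ for some gauge $d$. If $\mi$ is countably generated, we may take the $d_n$ to generate $\mi$.
\item If the $d_n$ generate $\mi$, and $q\in\Frac A$ satisfies $qI_d\subseteq A$, then $q\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, use (\ref{roots}) to choose $d_n$ inductively. We ask that $d_n^2$ divide $d_{n-1}$, the $n$-th coefficients of the given elements and, in the countable case, the $n$-th member of a generating set of $\mi$.

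For the second, write $[d_0]q=\sum\pi^k[a_k]\in A$. As $\pi^n[d_n]q\in A$, uniqueness of expansions gives $d_na_k\in d_0V$ for all $n$ and $k$. Thus $a_k\mi\subseteq d_0V$. If $a_k\notin d_0V$, then $d_0/a_k$ would generate $\mi$, contradicting $\mi=\mi^2\neq0$. So $d_0$ divides every $a_k$, and $q\in A$.
\end{proof}

The next lemma is standard; compare \cite[Chapter 6]{GR}. It is the source of the rank one hypothesis in our theorems.

\begin{lemma}\label{lattice}
Suppose that $V$ has rank one. Let $M\subseteq V^n$ be a submodule, and let $0\neq c\in\mi$. Then there is a free submodule $F$ of rank at most $n$ with $cM\subseteq F\subseteq M$. In particular, multiplication by $c$ on $M$ factors through $V^n$.
\end{lemma}

\begin{proof}
We induct on $n$, the case $n=0$ being trivial. Choose $b\in\mi$ with $b^2\mid c$. Let $\mathfrak a$ and $M'$ be the image and kernel of the last coordinate $M\to V$. By induction there is a free $F'$ of rank at most $n-1$ with $bM'\subseteq F'\subseteq M'$. If $\mathfrak a=0$, take $F=F'$. Otherwise, fix a real absolute value defining $V$, and choose $x\in M$ whose last coordinate $a$ satisfies $|a|\geq|b|\sup|\mathfrak a|$. Then $b\mathfrak a\subseteq aV$, so $bM\subseteq M'\oplus Vx$. Hence $b^2M\subseteq F:=F'\oplus Vx$.
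\end{proof}

\section{Finiteness of complete modules}

\subsection{Bounding torsion}

We first show that inverting $\pi$ cannot create coherence. The proof of \cite[Proposition 3.24]{BMS} uses a criterion of the same shape under an Artin--Rees hypothesis. We replace that hypothesis by completeness, using the principle that a complete torsion module has bounded torsion (compare \cite{B}).

\begin{theorem}\label{torsion}
Let $(A,\pi)$ be a complete pair with $\ov A$ coherent, and let $N$ be the kernel of a map $A^n\to A^m$. If $N[1/\pi]$ is finitely generated over $A[1/\pi]$, then $N$ is finitely generated. In particular, $A$ is coherent if and only if $A[1/\pi]$ is coherent.
\end{theorem}

\begin{proof}
Choose a finitely generated $N_0\subseteq N$ with $N_0[1/\pi]=N[1/\pi]$, and let $N_1$ be its closure in $N$. The closed submodules $\{x\in N\mid\pi^ix\in N_1\}$, for $i\geq0$, cover $N$. Since $N$ is complete, Baire's theorem shows that one of them is open. So for some $e$ we have
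\begin{equation}\label{baire}
\pi^eN\subseteq N_1\subseteq N_0+\pi^{e+1}N.
\end{equation}
Let $F=(A/\pi^{e+1})^n$, and let $N_0'\subseteq N'$ be the images of $N_0$ and $N$ in $F$. By (\ref{baire}) and Lemma \ref{kernel},
\[
\pi^eN'\subseteq N_0'\cap\pi^eF\subseteq N'\cap\pi^eF=\pi^eN'.
\]
Thus $\pi^eN'$ is the intersection of two finitely generated submodules of $F$. It is finitely generated by Lemma \ref{truncation}. Lemma \ref{kernel} identifies it with $\pi^eN/\pi^{e+1}N\cong\ov N$, and so $N$ is finitely generated.
\end{proof}

\subsection{Lifting almost projective modules}

In this subsection $(A,\pi)$ is a complete pair over $V$, and $N$ is an admissible module such that $\ov N$ is almost projective of size $r$.

\begin{lemma}\label{frames}
For every $0\neq b\in\mi$ there are maps $\tau:A^r\to N$ and $\lambda:N\to A^r$ with $\tau\lambda\equiv[b]\pmod\pi$.
\end{lemma}

\begin{proof}
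We claim that for any $\ell_1:N\to\ov A$ and any $0\neq c\in\mi$, the map $[c]\ell_1$ lifts to a map $N\to A$. As $\pi$ is a nonzerodivisor on $A$ and on $N$,
\[
\Ext^1_A(N,\ov A)\cong\Ext^1_{\ov A}(\ov N,\ov A).
\]
By hypothesis, this module is killed by $[c']$ for every $0\neq c'\in\mi$. Using $\mi=\mi^2$, choose $c_1,c_2,\ldots\in\mi$ such that $c\in c_1\cdots c_j\mi$ for all $j$. The exact sequences
\[
0\to\ov A\to A/\pi^{j+1}\to A/\pi^j\to0
\]
allow us to choose, inductively, a lift $\ell_{j+1}:N\to A/\pi^{j+1}$ of $[c_j]\ell_j$. The maps $[c/(c_1\cdots c_{j-1})]\ell_j$ are then compatible, and their limit lifts $[c]\ell_1$.

Now write $b=cc'$ with $c,c'\in\mi$, and factor $[c']=\ov\tau\,\ov\lambda$ through $\ov A^r$. Lift $\ov\tau$ to $\tau$. By the claim, applied to each coordinate, $[c]\ov\lambda$ lifts to a map $\lambda$.
\end{proof}

We can now prove the main result of this section.

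\begin{theorem}\label{lifting}
For every gauge $d$ there is a map $\Sigma:A^{2r}\to N$ with the following property. For each $f\in I_d$ there is a map $\Lambda:N\to A^{2r}$ such that $\Sigma\Lambda=f\cdot\id_N$. Moreover, $\Lambda$ can be taken of the form
\begin{equation}\label{shape}
\Lambda=\sum_{n\geq0}\pi^{k_n}[d_{n+1}]\Lambda_n,\qquad\Lambda_n\in\Hom(N,A^{2r}),\quad k_n\geq n/2.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: a nested sequence of approximations.} Put $j(n):=\lfloor\sqrt n\rfloor$, and note that each value of $j(n)$ is taken finitely often. By (\ref{roots}) we may choose nonzero $b_0,b_1,\ldots\in\mi$ inductively so that
\begin{equation}\label{choice}
b_{j(n)}^2\mid d_n/d_{n+1}\quad(n\geq0),\qquad b_{j+1}^{2(j+1)}\mid b_j\quad(j\geq0).
\end{equation}
Let $\tau_j,\lambda_j$ be the maps given by Lemma \ref{frames} for $b_j$, and set $s_j:=[b_j]\tau_j$. Then $s_j\lambda_j=[b_j]^2-\pi\delta_j$ for some $\delta_j\in\End(N)$. For any $k\geq1$,
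\[
s_j\lambda_j\sum_{i=0}^{k-1}[b_j]^{2(k-1-i)}\pi^i\delta_j^i=[b_j]^{2k}-\pi^k\delta_j^k.
\]
Apply this identity to $s_{j+1}$, with $k=j+1$. By the second condition in (\ref{choice}), we obtain $\mu_j:N\to A^r$ with $s_{j+1}\mu_j\equiv[b_j]\pmod{\pi^{j+1}}$. The endomorphism $u_j:=\mu_j\tau_j$ of $A^r$ therefore satisfies
\begin{equation}\label{nested}
s_{j+1}u_j\equiv s_j\pmod{\pi^{j+1}}.
\end{equation}

\emph{Step 2: the recursion.} We construct maps $\sigma_j:A^r\to N$, for $j\geq0$, such that
\begin{equation}\label{recursion}
\sigma_j\equiv s_j\pmod\pi,\qquad\sigma_j=\sigma_{j+1}u_j+\pi^{j+1}\sigma_{j+2}.
\end{equation}
For $l\geq0$, set $\sigma_j^{(l)}:=s_j$ if $j\geq l$. For $j<l$ define, by descending induction,
\[
\sigma_j^{(l)}:=\sigma_{j+1}^{(l)}u_j+\pi^{j+1}\sigma_{j+2}^{(l)}.
\]
Then $\sigma_j^{(l+1)}\equiv\sigma_j^{(l)}\pmod{\pi^{l+1}}$ for all $j$. Indeed, this is an equality for $j>l$, it follows from (\ref{nested}) for $j=l$, and it follows by descending induction for $j<l$. Since $N$ is complete, the limits $\sigma_j:=\lim_l\sigma_j^{(l)}$ exist. They satisfy the recursion, and $\sigma_j\equiv\sigma_j^{(0)}=s_j\pmod\pi$.

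Define $\Sigma:=(\sigma_0,\sigma_1):A^{2r}\to N$, and put $e_j:=j(j-1)/2$. We have $e_0=e_1=0$, and (\ref{recursion}) gives
\[
\pi^{e_{j+2}}\sigma_{j+2}=\pi^{e_{j+1}}(\sigma_j-\sigma_{j+1}u_j).
\]
By induction on $j$, there are maps $w_j:A^r\to A^{2r}$ with
\begin{equation}\label{recover}
\pi^{e_j}\sigma_j=\Sigma w_j.
\end{equation}
The congruence in (\ref{recursion}) also provides $\varepsilon_j\in\End(N)$ with
\begin{equation}\label{approx}
[b_j]^2=\sigma_j\lambda_j+\pi\varepsilon_j.
\end{equation}

\emph{Step 3: division.} Let $f=\sum\pi^n[d_n]x_n\in I_d$. We construct $X_n\in\End(N)$ and $\nu_n:N\to A^r$ such that, in $\End(N)$,
\begin{equation}\label{division}
\sum_{k\leq n}\pi^k[d_k]x_k-\sum_{k<n}\pi^k[d_{k+1}]\sigma_{j(k)}\nu_k=\pi^n[d_n]X_n.
\end{equation}
Begin with $X_0:=x_0$. Suppose that (\ref{division}) holds for $n$, and let $j=j(n)$. By (\ref{choice}) we can write $d_n=d_{n+1}b_j^2c$ with $c\in V$. Then (\ref{approx}) gives
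\[
\pi^n[d_n]X_n=\pi^n[d_{n+1}]\,\sigma_j\,[c]\lambda_jX_n+\pi^{n+1}[d_{n+1}]\,[c]\varepsilon_jX_n.
\]
So we may take $\nu_n:=[c]\lambda_jX_n$ and $X_{n+1}:=[c]\varepsilon_jX_n+x_{n+1}$.

Finally, put $k_n:=n-e_{j(n)}$ and $\Lambda_n:=w_{j(n)}\nu_n$. Since $e_{j(n)}\leq n/2$, the series (\ref{shape}) converges to a map $\Lambda:N\to A^{2r}$. By (\ref{recover}),
\[
\Sigma\Lambda=\sum_{n\geq0}\pi^n[d_{n+1}]\sigma_{j(n)}\nu_n.
\]
Letting $n\to\infty$ in (\ref{division}) shows that this sum is $f\cdot\id_N$.
\end{proof}

\begin{remark}
Gabber and Ramero lift almost finite projective modules along tight ideals \cite[Section 5.3]{GR}. In our setting, tightness would ask that a power of $\pi$ be almost divisible by a fixed $[c]$, with $c\in\mi$. This fails for the standard pairs. Theorem \ref{lifting} needs no such condition, at the cost of doubling the number of generators.
\end{remark}

\section{Applications}

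We now apply the two theorems of the previous section. Theorem \ref{lifting} is used first for kernels of matrices, and then for the ideal $I$ itself. We end with the crystalline rings.

\subsection{Almost coherence and localizations}

The next two theorems contain Theorems \ref{thmA} and \ref{thmB}.

\begin{theorem}\label{almost}
Suppose that $V$ has rank one, and let $(A,\pi)$ be a standard pair. Let $N$ be the kernel of a map $A^n\to A^m$, and let $I_0\subseteq I$ be a finitely generated ideal. Then there is a map $\Sigma:A^{2n}\to N$ through which $f\cdot\id_N$ factors for every $f\in I_0$. In particular, $A$ is almost coherent with respect to $I$.
\end{theorem}

\begin{proof}
By Lemmas \ref{kernel} and \ref{lattice}, $N$ is admissible and $\ov N$ is almost projective of size $n$. By Lemma \ref{gauge}, $I_0\subseteq I_d$ for some gauge $d$. Theorem \ref{lifting} now provides $\Sigma$.

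Take $m=1$, and let $\mathfrak a$ be the image of $A^n\to A$. The finitely presented module $A^n/\Sigma(A^{2n})$ surjects onto $\mathfrak a$. The kernel is $N/\Sigma(A^{2n})$, which is killed by $I_0$.
\end{proof}

\begin{theorem}\label{localizations}
Suppose that $V$ has rank one. Let $(A,\pi)$ be a standard pair, and let $f\in A$.
\begin{enumerate}
\item If $f\in I$, then the kernel of any map $A[1/f]^n\to A[1/f]^m$ is isomorphic to a direct summand of $A[1/f]^{2n}$. Thus $A[1/f]$ is coherent, and its finitely presented modules have projective dimension at most $2$.
\item If $f\notin I$, then $A[1/f]$ is coherent if and only if $A$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f\in I$. After clearing denominators, the kernel in question is $N[1/f]$, with $N$ as in Theorem \ref{almost}. If $\Sigma\Lambda=f\cdot\id_N$, then $f^{-1}\Lambda$ is a section of $\Sigma$ over $A[1/f]$.

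Now let $f\notin I$. If $A$ is coherent, then so is its localization $A[1/f]$. For the converse, recall that $A$ is local and that $A/I$ is a discrete valuation ring. We may therefore write $f=\pi^eu+g$, with $u$ a unit and $g\in I$. Then $f$ and $g$ generate the unit ideal of $A[1/\pi]$. The ring $A[1/\pi f]$ is coherent by assumption, and $A[1/\pi g]$ is coherent by the first statement. Finite generation of a kernel can be checked on a finite Zariski cover, so $A[1/\pi]$ is coherent. Valuation rings are coherent, and Theorem \ref{torsion} shows that $A$ is coherent.
\end{proof}

\begin{remark}
The case $f=\pi$ only uses Theorem \ref{torsion}. Hence for a perfect valuation ring $V$ of any rank, $W(V)[1/p]$ is coherent if and only if $W(V)$ is.
\end{remark}

The bound $2n$ does not depend on $V$. This allows us to pass to products of valuation rings.

\begin{corollary}
Let $(V_\alpha,\mi_\alpha)$ be any family of perfect valuation rings of rank one and characteristic $p$, and let $f\in\prod_\alpha W(\mi_\alpha)$. Then $W(\prod_\alpha V_\alpha)[1/f]$ is coherent.
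\end{corollary}

\begin{proof}
The ring $A=W(\prod V_\alpha)$ is the product of the $W(V_\alpha)$. The kernel $N$ of a map $A^n\to A^m$ is the product of the corresponding kernels. Applying Theorem \ref{almost} to each factor, we see that $f\cdot\id_N$ factors through $A^{2n}$. So $N[1/f]$ is finitely generated.
\end{proof}

\subsection{The ideal $W(\mi)$}

The following theorem contains Theorem \ref{thmC}. The rank of $V$ is now arbitrary.

\begin{theorem}\label{idempotent}
Let $(A,\pi)$ be a standard pair. Then every element of $I$ is a sum of two products of elements of $I$, and $\Tor_i^A(A/I,A/I)=0$ for all $i\geq1$. Consequently, $I\otimes_A^LI\cong I\otimes_AI\cong I$.
\end{theorem}

\begin{proof}
The vanishing statement says that $I\otimes^L_AA/I=0$. This implies the last claim, so it suffices to prove the first two.

Suppose first that $\mi$ is not countably generated. Then each countable subset of $\mi$ lies in $cV$ for some $c\in\mi$. Hence $I$ is the directed union of the principal ideals $[c]A$, and it is flat. As $\mi=\mi^2$, each element of $I$ is a product of two elements of $I$. Both claims follow.

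Now suppose that $\mi$ is countably generated, and consider only gauges $d$ which generate $\mi$. Lemma \ref{kernel}, applied to $A\to A/I$, shows that $I$ is admissible with $\ov I=\mi$. This module is almost projective of size $1$, since multiplication by $c\in\mi$ factors as $\mi\subseteq V\xrightarrow{c}\mi$. Theorem \ref{lifting} gives a map $\Sigma:A^2\to I$, that is, two elements $\sigma_0,\sigma_1\in I$. Write $J_d$ for the ideal they generate.

By Lemma \ref{gauge}, every map $I\to A$ is multiplication by an element of $A$. Since $I$ is closed, a map of the form (\ref{shape}) is then multiplication by a pair $(q_0,q_1)$ of elements of $I$. Thus each $f\in I_d$ can be written as $\sigma_0q_0+\sigma_1q_1$. This proves the first claim, and shows that
\begin{equation}\label{sandwich}
I_d\subseteq IJ_d\subseteq J_d\subseteq I.
\end{equation}

By Lemma \ref{gauge} again, any $q\in\Frac A$ with $qJ_d\subseteq A$ lies in $A$. So the nonzero proper ideal $J_d$ is not principal, and $\sigma_0\neq0$. If $\sigma_1y\in\sigma_0A$, then taking $q=y/\sigma_0$ gives $y\in\sigma_0A$. Therefore $\sigma_0,\sigma_1$ is a regular sequence, and its Koszul complex resolves $A/J_d$.

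Every finite subset of $I$ lies in some $I_d$. By (\ref{sandwich}), the ideals $J_d$ form a directed family with union $I$, and for each $d$ there is a $d'$ with $J_d\subseteq IJ_{d'}$. Express the generators of $J_d$ in terms of those of $J_{d'}$ by a $2\times2$ matrix with entries in $I$. Its exterior powers give a map of Koszul complexes lifting $A/J_d\to A/J_{d'}$. This map vanishes modulo $I$ in positive degrees. Hence for $i\geq1$,
\[
\Tor_i^A(A/I,A/I)=\varinjlim\Tor_i^A(A/J_d,A/I)=0.\qedhere
\]
\end{proof}

\begin{remark}
When $\mi$ is countably generated, $I$ is not flat. Otherwise the Koszul complex of $\sigma_0,\sigma_1$ would remain exact in positive degrees after tensoring with $I$. The cycle $(\sigma_1,-\sigma_0)\in I\oplus I$ would then be a multiple of itself by an element of $I$, which is impossible. So the flatness hypothesis made in much of \cite{GR} fails for $I$. It holds for the smaller ideal $\bigcup_{c\in\mi}[c]A$, to which Theorem \ref{almost} applies as well.
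\end{remark}

\subsection{Crystalline period rings}

In this subsection $(A,p)$ is a complete pair with $A$ local, and $\xi\in A$ is a non-unit which is a nonzerodivisor modulo $p$. Then $\xi$ is a nonzerodivisor modulo each $p^j$. It follows that $\xi$ is a nonzerodivisor in $A$, and that $A/\xi$ is $p$-torsion free and $p$-adically complete.

\begin{definition}
Put $\gamma_n:=\xi^n/n!\in A[1/p]$. The \textbf{divided power envelope} of $\xi$ is the ring $D:=\sum_{n\geq0}A\gamma_n$. We set $F^m:=\sum_{n\geq m}A\gamma_n$, and write $\widehat D$ for the $p$-adic completion of $D$.
\end{definition}

Note that $(\widehat D,p)$ is a complete pair with $\widehat D/p=D/p$. If $A$ is the ring $\Ainf$ of a perfectoid field of characteristic $0$, and $\xi$ generates the kernel of Fontaine's map $\theta$, then $\widehat D=\Acrys$ and $\widehat D[1/p]=\Bcrys^+$. If $A=W(k)[[u]]$ for a perfect field $k$, and $\xi$ is an Eisenstein polynomial, then $\widehat D$ is Breuil's ring $S$. In both cases $A/p$ is a valuation ring. The next lemma is well known in these cases; we include a proof for completeness.

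\begin{lemma}\label{pd}
The ring $D$ has the following properties.
\begin{enumerate}
\item We have $F^m=D\cap\xi^mA[1/p]$, and $D/F^m$ is $p$-adically complete.
\item The ring $D/p$ is free over $A/(p,\xi^p)$ with basis $(\gamma_{pn})_{n\geq0}$. For $0\leq i<p$, the element $\gamma_{pn+i}$ is a unit multiple of $\xi^i\gamma_{pn}$.
\item If $A/p$ is coherent, then so is $D/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x=\sum_{n=k}^la_n\gamma_n$ lies in $\xi^{k+1}A[1/p]$. Then $a_k\in A\cap\xi A[1/p]=\xi A$. The relations
\begin{equation}\label{pdrel}
\xi\gamma_{n-1}=n\gamma_n\qquad(n\geq1)
\end{equation}
therefore let us absorb the first term of $x$ into the next. Repeating this gives $F^m=D\cap\xi^mA[1/p]$. It follows that $F^m/F^{m+1}\cong A/\xi$, so $D/F^m$ is an iterated extension of admissible modules, and is complete.

If $x=0$, the same procedure rewrites $x$ as a single term $a\gamma_l$, and then $a=0$. So (\ref{pdrel}) is a presentation of the $A$-module $D$. The relations with $p\nmid n$ express $\gamma_{pn+i}$ as a unit multiple of $\xi^i\gamma_{pn}$. Modulo $p$, the remaining relations become $\xi^p\gamma_{pn}=0$. This proves the second statement.

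For the third, recall that $\gamma_a\gamma_b=\binom{a+b}{a}\gamma_{a+b}$. For $j\geq1$, let $D_j\subseteq D/p$ be the span of the $\gamma_{pn}$ with $pn<p^j$. By Lucas's theorem, $D_j$ is a subring, and $D/p$ is free over it with basis $(\gamma_{p^jn})_{n\geq0}$. Each $D_j$ is finite free over the coherent ring $A/(p,\xi^p)$, so it is coherent. Any matrix over $D/p$ is defined over some $D_j$, and by flatness its kernel is extended from $D_j$.
\end{proof}

Our last theorem contains Theorem \ref{thmD}.

\begin{theorem}\label{crys}
Let $f:=\sum_{i\geq1}p^i\gamma_{p^i}\in\widehat D$. Then the ideal $(\xi,f)$ is not finitely presented, so $\widehat D$ is not coherent. If $A/p$ is coherent, then $\widehat D[1/p]$ is not coherent either.
\end{theorem}

\begin{proof}
Put $h_j:=\sum_{i=1}^j\gamma_{p^i-1}$. By (\ref{pdrel}),
\begin{equation}\label{tail}
f-\xi h_j=\sum_{i>j}p^i\gamma_{p^i}.
\end{equation}

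We first show that $f\notin\xi\widehat D$. Suppose that $f=\xi h$. Fix $j\geq1$, and let $m=p^j$. By Lemma \ref{pd}, the projection $D\to D/F^{m+1}$ extends continuously to $\widehat D$, and the extension kills (\ref{tail}). Choose $h'\in D$ with the same image as $h$. Then $\xi(h'-h_j)\in F^{m+1}$, and so $h'-h_j\in D\cap\xi^mA[1/p]=F^m$. Thus $h$ and $h_j$ agree in $D/(pD+F^m)$.

The image of $F^m$ in $D/p$ is spanned by the basis elements $\gamma_{pn}$ with $pn\geq m$. Hence, modulo $p$, the elements $h$ and $h_j$ have the same coordinate at $\gamma_{m-p}$. For $h_j$ this coordinate is a unit multiple of $\xi^{p-1}$, which is nonzero in $A/(p,\xi^p)$. As $j$ was arbitrary, the image of $h$ in $D/p$ has infinitely many nonzero coordinates. This is a contradiction.

It follows that $J:=\{x\in\widehat D\mid xf\in\xi\widehat D\}$ is a proper ideal. It contains $\gamma_n$ for every $n\geq1$. Indeed, if $p^j$ exactly divides $n$, then $p^j\gamma_n\in\xi D$ by (\ref{pdrel}), while $f\in\xi\widehat D+p^j\widehat D$ by (\ref{tail}).

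For $n\geq1$ we have $\gamma_n^p\in pD$. So $D/p$ is local, and therefore $\widehat D$ is local. Let $k$ be the residue field of $A$, and consider the quotient
\[
Q:=(D/p)\otimes_Ak=\bigoplus_{n\geq0}k\gamma_{pn}
\]
of $\widehat D$. The image of $J$ in $Q$ is a proper ideal containing $\gamma_{pn}$ for all $n\geq1$, so it is the maximal ideal. This ideal consists of nilpotent elements. If it were finitely generated, then $Q$ would be finite dimensional over $k$, which it is not. Hence $J$ is not finitely generated. Since $J$ is a quotient of the module of relations between $\xi$ and $f$, the ideal $(\xi,f)$ is not finitely presented.

If $A/p$ is coherent, then so is $\widehat D/p$ by Lemma \ref{pd}. The last statement now follows from Theorem \ref{torsion}.
\end{proof}

\begin{remark}
The ideal $(\xi,f)$ becomes the unit ideal in $\Bcrys$, where $\xi$ is invertible. Our argument therefore does not decide whether $\Bcrys$ is coherent.
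\end{remark}

\end{document}
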